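\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\de}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Forced Frequency Locking for Hyperbolic PDEs:\\ A Short Proof by Shooting in Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper gives a short, self-contained proof of the theorem of I.~Kmit and L.~Recke on forced frequency locking for 1D semilinear first-order hyperbolic systems. Shooting in the space variable reduces the linearized problem to one scalar equation on the circle. After one bordered linear problem has been inverted, uniformly in the period, the classical implicit function theorem applies. No additional regularity of the unforced solution and no equivariant bifurcation theory are needed, and $C^2$ nonlinearities suffice. The same proof treats second-order equations, with local uniqueness in the $C^1$-norm.
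\end{abstract}

\section{Introduction}

Take an autonomous evolution equation with a 1-periodic solution $u^0$, and add a forcing of small strength $\ve$ and period $T\approx1$. One speaks of forced frequency locking if the forced equation has $T$-periodic solutions $u(t)\approx u^0(t/T+\vp)$. For $T=1+\ve\tau$ and $\ve\to0$, the phases $\vp$ which occur are selected by a scalar equation $\Phi(\vp)=\tau$.

For ODEs this is classical (see, e.g., \cite{Loud}). For 1D semilinear hyperbolic PDEs it was established by I.~Kmit and L.~Recke \cite{KR}, whose proof is the only one we know. Two obstacles make the hyperbolic case harder, and we deal with both differently.

First, the linearized problem must satisfy the Fredholm alternative. In \cite{KR}, and again in \cite{KRreg}, the two components are integrated from opposite ends of the interval, and Nikolskii's criterion is applied to the square of a non-compact operator. We integrate all components from the same end. This gives a Volterra equation, which is always uniquely solvable. What remains is one scalar boundary condition, and one integration by parts shows that it is a compact perturbation of a sum of two weighted shifts.

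Second, the operators involved are not norm continuous in $T$. In \cite{KR} this is met by a generalized implicit function theorem and by separate indirect arguments for two a priori estimates. We deal with it once, in the linear Lemma~\ref{border}. The a priori estimate, the regularity of the locked solutions and the phase equation follow from that lemma. In the linearization of the resulting fixed point equation the discontinuous term is of order $\ve$, so the usual implicit function theorem is enough.

\subsection{Results for first-order systems}

Let $\T:=\R/\mathbb{Z}$. Time is scaled by $T$, so that all functions are 1-periodic in $t$. We write $\iint$ for the integral over $\T\times[0,1]$, $\|\cdot\|_\infty$ for the maximum norm, and $[S_\vp u](t,x):=u(t+\vp,x)$. The problem is
\begin{equation}\label{sys}
\left.\begin{array}{l}
T^{-1}\de_tu_j+a_j(x)\de_xu_j+b_j(x,u)=\ve f_j(t,x),\quad j=1,2,\\[1mm]
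u_1(t,0)=r_1u_2(t,0)+\ve g_1(t),\quad u_2(t,1)=r_2u_1(t,1)+\ve g_2(t).
\end{array}\right\}
\end{equation}
Solutions are understood to be of class $C^1(\T\times[0,1];\R^2)$. The assumptions are as follows.

\medskip\noindent
{\bf(A1)} We have $a_j\in C^1([0,1])$, $b_j\in C^2([0,1]\times\R^2)$, $f_j\in C^1(\T\times[0,1])$, $g_j\in C^1(\T)$ and $r_j\in\R$. The functions $a_1$, $a_2$ and $a_1-a_2$ have no zeros. For $\ve=0$ and $T=1$, problem \eqref{sys} has a solution $u^0$.

\medskip\noindent
{\bf(A2)} With $\al_j(x,y):=\int_x^yds/a_j(s)$ and $b_{jk}(t,x):=\de_{u_k}b_j(x,u^0(t,x))$, at least one of the following non-resonance conditions holds:
\begin{align*}
|r_1r_2|&\ne\exp\int_0^1\left(\frac{b_{11}(t-\al_1(x,1),x)}{a_1(x)}-\frac{b_{22}(t-\al_2(x,1),x)}{a_2(x)}\right)dx\quad\text{for all }t,\\
|r_1r_2|&\ne\exp\int_0^1\left(\frac{b_{11}(t+\al_1(0,x),x)}{a_1(x)}-\frac{b_{22}(t+\al_2(0,x),x)}{a_2(x)}\right)dx\quad\text{for all }t.
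\end{align*}
{\bf(A3)} Every solution to the linearized problem
\[
\de_tv_j+a_j\de_xv_j+\textstyle\sum_kb_{jk}v_k=0,\quad v_1(t,0)=r_1v_2(t,0),\quad v_2(t,1)=r_2v_1(t,1)
\]
is a constant multiple of $\de_tu^0$.

\medskip\noindent
{\bf(A4)} The adjoint problem
\begin{gather*}
-\de_tu^*_j-\de_x(a_ju^*_j)+\textstyle\sum_kb_{kj}u^*_k=0,\\
r_1a_1(0)u^*_1(t,0)+a_2(0)u^*_2(t,0)=0,\quad r_2a_2(1)u^*_2(t,1)+a_1(1)u^*_1(t,1)=0
\end{gather*}
has a solution $u^*$ with $\iint\de_tu^0\cdot u^*=1$.

\medskip
Set
\begin{multline*}
\Phi(\vp):=-\sum_{j=1}^2\iint f_j(t-\vp,x)u_j^*(t,x)\\
-\int_0^1\bigl(a_1(0)g_1(t-\vp)u_1^*(t,0)-a_2(1)g_2(t-\vp)u_2^*(t,1)\bigr)\,dt
\end{multline*}
and $K(\ve_0,\tau_0):=\{(\ve,1+\ve\tau):\ 0<|\ve|<\ve_0,\ |\tau-\tau_0|<\ve_0\}$. The main theorem constructs the locked solutions.

\begin{theorem}\label{sys1}
Assume {\rm(A1)--(A4)}, and let $\Phi(\vp_0)=\tau_0$ and $\Phi'(\vp_0)\ne0$. Then one can find $\ve_0,\delta>0$ with the following properties.

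(i) {\bf Existence and local uniqueness:} If $(\ve,T)\in K(\ve_0,\tau_0)$, then exactly one solution $u=u_{\ve,T}$ to \eqref{sys} satisfies $\|u-S_{\vp_0}u^0\|_\infty<\delta$.

(ii) {\bf Continuous dependence:} In the norm $\|\cdot\|_\infty$, this solution is a continuous function of $(\ve,T)\in K(\ve_0,\tau_0)$.

(iii) {\bf Asymptotic behavior:} The quotient $\inf_\vp\|u_{\ve,T}-S_\vp u^0\|_\infty/|\ve|$ is bounded on $K(\ve_0,\tau_0)$.

(iv) {\bf Asymptotic phases:} For $|\tau-\tau_0|<\ve_0$ there are phases $\vp_\tau$, continuous in $\tau$, such that $\vp_{\tau_0}=\vp_0$, $\Phi(\vp_\tau)=\tau$ and $\|u_{\ve,1+\ve\tau}-S_{\vp_\tau}u^0\|_\infty\to0$ as $\ve\to0$.
\end{theorem}

Its converse says that the phase equation is also necessary.

\begin{theorem}\label{sys2}
Assume {\rm(A1)--(A4)}. Let $(\ve_k,T_k,u_k)$ solve \eqref{sys}, where $0\ne\ve_k\to0$, $T_k\to1$ and $\|u_k-S_{\vp_k}u^0\|_\infty\to0$ for some $\vp_k\in\R$. Then
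\[
\Phi(\vp_k)-(T_k-1)/\ve_k\to0.
\]
If, in addition, $\vp_k\to\vp_0$ and $\Phi'(\vp_0)\ne0$, then $u_k$ eventually coincides with the solution $u_{\ve_k,T_k}$ which Theorem~\ref{sys1} provides for $\vp_0$ and $\tau_0=\Phi(\vp_0)$.
\end{theorem}

These statements contain Theorems 1.5 and 1.6 of \cite{KR} in full. There $b_j\in C^3$ is assumed, the locked solutions are constructed for $\ve>0$, and $\vp_k$ is a minimizer of $\|u_k-S_\vp u^0\|_\infty$.

\subsection{Results for second-order equations}

Here we look for $C^2$-solutions to
\begin{equation}\label{eq}
\left.\begin{array}{l}
T^{-2}\de_t^2u-a(x)^2\de_x^2u+b(x,u,\de_tu/T,\de_xu)=\ve f(t,x),\\[1mm]
u(t,0)=\ve g_1(t),\quad \de_xu(t,1)+\gamma u(t,1)=\ve g_2(t).
\end{array}\right\}
\end{equation}
{\bf(B1)} The functions $a,b,g_1$ are $C^2$, the functions $f,g_2$ are $C^1$, $a$ has no zeros, and $\gamma\in\R$. For $\ve=0$ and $T=1$, problem \eqref{eq} has a solution $u^0$.

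\medskip\noindent
Let $b_2,b_3,b_4$ be the derivatives of $b$ in its second, third and fourth arguments, evaluated at $(x,u^0,\de_tu^0,\de_xu^0)$. Put
\[
\al(x,y):=\int_x^y\frac{ds}{a(s)},\quad \beta_1:=\frac12\Bigl(b_3+a'+\frac{b_4}a\Bigr),\quad\beta_2:=\frac12\Bigl(b_3-a'-\frac{b_4}a\Bigr).
\]
{\bf(B2)} At least one of the following two functions of $t$ has no zeros:
\begin{gather*}
\int_0^1\frac{\beta_1(t+\al(x,1),x)+\beta_2(t-\al(x,1),x)}{a(x)}\,dx,\\
\int_0^1\frac{\beta_1(t-\al(0,x),x)+\beta_2(t+\al(0,x),x)}{a(x)}\,dx.
\end{gather*}
{\bf(B3)} Every $C^2$-solution to
\[
\de_t^2v-a^2\de_x^2v+b_2v+b_3\de_tv+b_4\de_xv=0,\quad v(t,0)=\de_xv(t,1)+\gamma v(t,1)=0
\]
is a constant multiple of $\de_tu^0$.

\medskip\noindent
{\bf(B4)} There is a $C^2$-function $u^*$ with $\iint(2\de_t^2u^0+b_3\de_tu^0)u^*=1$ and
\begin{gather*}
\de_t^2u^*-\de_x^2(a^2u^*)+b_2u^*-\de_t(b_3u^*)-\de_x(b_4u^*)=0,\\
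u^*(t,0)=0,\quad\bigl[\de_x(a^2u^*)+(b_4+\gamma a^2)u^*\bigr](t,1)=0.
\end{gather*}

\begin{theorem}\label{eq1}
Assume {\rm(B1)--(B4)}, and set
\begin{multline*}
\Phi(\vp):=-\iint f(t-\vp,x)u^*(t,x)\\
-\int_0^1\bigl(a(1)^2g_2(t-\vp)u^*(t,1)+a(0)^2g_1(t-\vp)\de_xu^*(t,0)\bigr)\,dt.
\end{multline*}
Then the assertions of Theorems \ref{sys1} and \ref{sys2} hold for \eqref{eq}, with the $C^1$-norm in place of $\|\cdot\|_\infty$. If $b$ is affine in the pair of its last two arguments, they also hold with $\|\cdot\|_\infty$.
\end{theorem}

\begin{remark}
Theorems 1.7 and 1.8 of \cite{KR} are printed with $g_1\in C^1$, and with $\|\cdot\|_\infty$ for all $b$. The condition $g_1\in C^2$ is necessary, because $\ve g_1$ is the trace of a $C^2$-function. As for the norm, the argument in \cite{KR} works with the maximum norms of $\de_tu/T\pm a\de_xu$, so it too compares only solutions which are close in $C^1$. Existence and (ii)--(iv) in the $C^1$-norm imply the printed assertions. For non-affine $b$ we do not prove uniqueness, or the converse theorem, under closeness in $\|\cdot\|_\infty$ alone.
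\end{remark}

\subsection{Further remarks}

\begin{remark}
From \cite{KR} we keep the splitting into diagonal and off-diagonal terms, the smoothing effect of transversal characteristics, the Neumann series for weighted shifts, and the ansatz $u=S_\vp(u^0+\ve w)$, $T=1+\ve\tau$. The way in which smoothing and non-resonance combine to give regularity of the kernel is also due to Kmit and Recke (cf.\ \cite{KR,KRhigh}).

The other devices are known as well. Exchanging the roles of $t$ and $x$ is common for 1D hyperbolic systems; for time-periodic problems see, e.g., \cite{FQY}. Lemma~\ref{cauchy}\,(ii) is a sideways version of the compact comparison with a decoupled system in \cite{NRL}. Bordering is standard in bifurcation theory \cite{Keller}, and the compactness argument in Lemma~\ref{border} is Anselone's \cite{Anselone}. Our contribution is their combination. Beyond basic calculus we quote only the Arzel\`a--Ascoli theorem, the Fredholm alternative for compact operators and the contraction principle.
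\end{remark}

\begin{remark}
Several steps of \cite{KR} have no counterpart below. We never use $\de_t^2u^0$ for \eqref{sys}, so Dancer's regularity theorem is not needed. The intermediate value theorem replaces the tubular neighborhood theorem. The image of the linearization is not determined, and no Liapunov--Schmidt projections appear. Finally, \eqref{eq} becomes a local $3\times3$ system, so it requires no Fredholm theory of its own.
\end{remark}

Theorems \ref{sys1} and \ref{sys2} are proved in Section~\ref{first}, and Theorem~\ref{eq1} in Section~\ref{second}. The Appendix recalls the implicit function theorem.

\section{Proofs for first-order systems}\label{first}

We allow $n$ components for the sake of Section~\ref{second}; for \eqref{sys} we have $n=2$. For $l=0,1$ let
\[
X^l:=C^l(\T),\quad Z^l:=C([0,1];X^l)^n,\quad Y^l:=Z^l\times(X^l)^{n-1}\times X^l,
\]
with norms $\|\cdot\|_0:=\|\cdot\|_\infty$ and $\|\cdot\|_1:=\|\cdot\|_\infty+\|\de_t\,\cdot\|_\infty$. Let $\langle u,v\rangle:=\iint u\cdot v$.

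The frequency $\om:=1/T$ ranges over a compact interval around $1$, which we shrink when necessary. The letter $M$ denotes constants independent of $\om$. A family of linear operators $A_\om$ is called \emph{admissible} if $\|A_\om\|\le M$ and $\om\mapsto A_\om y$ is continuous for each $y$. Then $A_\om y$ is jointly continuous in $(\om,y)$. Products of admissible families are admissible. So are their inverses, if uniformly bounded, because $A_\om^{-1}-A_{\om'}^{-1}=A_\om^{-1}(A_{\om'}-A_\om)A_{\om'}^{-1}$.

\subsection{Setting}

Given $\Lambda(x)={\rm diag}(\la_1(x),\dots,\la_n(x))$, put $\al_j(x,y):=\int_x^y\la_j(s)\,ds$. For $u,\xi\in Z^0$ we write $D_\om u=\xi$ if
\[
\frac d{dx}u_j(t+\om\al_j(0,x),x)=\xi_j(t+\om\al_j(0,x),x)\quad\text{for all }j,t,x.
\]
If $u$ is $C^1$, then $D_\om u=\de_xu+\om\Lambda\de_tu$. Conversely,
\begin{equation}\label{classical}
\text{if $D_\om u$ exists and $u\in Z^1$, then $u$ is $C^1$,}
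\end{equation}
since then both partial derivatives of $u_j(t+\om\al_j(0,x),x)$ are continuous.

Divide the $j$th equation in \eqref{sys} by $a_j$. The problem becomes
\begin{equation}\label{abs}
\NN_\om(u):=\bigl(D_\om u+N(x,u),\ Pu(\cdot,0),\ m\cdot u(\cdot,1)\bigr)=\ve F_\om,
\end{equation}
where $\la_j=1/a_j$, $N_j=b_j/a_j$, $Pu=u_1-r_1u_2$, $m=(-r_2,1)$ and $F_\om=((f_1/a_1,f_2/a_2),g_1,g_2)$. The kernel of $P$ is spanned by $e=(r_1,1)$. With $B:=\de_uN(x,u^0)$ define
\begin{gather*}
L_\om v:=\bigl(D_\om v+Bv,\ Pv(\cdot,0),\ m\cdot v(\cdot,1)\bigr),\qquad E:=(\Lambda\de_tu^0,0,0)\in Y^0,\\
c_j^\om(t,x,y):=\exp\int_x^yB_{jj}(t+\om\al_j(x,s),s)\,ds,\\
d_j^\om(t):=m_je_jc_j^\om(t,1,0),\qquad\theta_j:=\al_j(0,1).
\end{gather*}
Only the following four facts will be used.

\begin{itemize}
\item[\bf(H1)] $\Lambda$, $N$, $\de_uN$ and $u^0$ are $C^1$, and $\NN_1(u^0)=0$. For $i\ne j$ the function $\la_i-\la_j$ has no zeros. The linear map $P:\R^n\to\R^{n-1}$ is onto, with kernel $\R e$. The map $\om\mapsto F_\om\in Y^1$ is continuous.
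\item[\bf(H2)] $m_je_j=0$ for $j>2$. Moreover, $|d_1^1(t)|\ne|d_2^1(t)|$ for all $t$, or $|d_1^1(t+\theta_1)|\ne|d_2^1(t+\theta_2)|$ for all $t$.
\item[\bf(H3)] Every $C^1$-function $v$ with $L_1v=0$ is a multiple of $\de_tu^0$.
\item[\bf(H4)] There is a bounded linear functional $\ell$ on $Y^0$ such that $\ell(L_1v)=0$ for all $C^1$-functions $v$, $\ell(E)=1$ and $\ell(S_{-\vp}F_1)=-\Phi(\vp)$.
\end{itemize}
Here (H1)--(H3) are read off from (A1)--(A3), since $m_1e_1=-r_1r_2$ and $m_2e_2=1$. For (H4) take
\[
\ell(\xi,\eta,\zeta):=\sum_{j=1}^2\iint a_j\xi_ju_j^*+\int_0^1\bigl(a_1(0)\eta(t)u_1^*(t,0)-a_2(1)\zeta(t)u_2^*(t,1)\bigr)\,dt.
\]
If $(\xi,\eta,\zeta)=L_1v$, then integration by parts and (A4) turn the first term into $\int_0^1[\sum_ja_jv_ju_j^*]_{x=0}^{x=1}\,dt$. By the boundary conditions for $u^*$, this cancels the second term. The other two identities are the normalization of $u^*$ and the definition of $\Phi$.

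By (H4), $\de_tu^0\ne0$. We fix $z\in Z^1$ with $\langle\de_tu^0,z\rangle=1$.

\subsection{Integration along characteristics}

We first prescribe all components at $x=0$. Let
\[
[C_\om p]_j(t,x):=c_j^\om(t,x,0)\,p_j(t+\om\al_j(x,0)).
\]

\begin{lemma}\label{cauchy}
(i) For $p\in(X^0)^n$ and $\xi\in Z^0$, the problem $D_\om v+Bv=\xi$, $v(\cdot,0)=p$ has exactly one solution $v=U_\om(p,\xi)\in Z^0$. The family $U_\om$ is admissible. If $p\in(X^1)^n$ and $\xi\in Z^1$, then $v$ is $C^1$.

(ii) For all $p\in(X^0)^n$ we have $U_\om(p,0)-C_\om p\in Z^1$ and $\|U_\om(p,0)-C_\om p\|_1\le M\|p\|_0$.
\end{lemma}

\begin{proof}
(i) By variation of constants along each characteristic, the problem is equivalent to $v=C_\om p+J_\om\xi+V_\om v$, where
\[
[J_\om\xi]_j(t,x):=\int_0^xc_j^\om(t,x,y)\,\xi_j(t+\om\al_j(x,y),y)\,dy,\qquad V_\om v:=-J_\om(\widetilde Bv),
\]
and $\widetilde B$ is the off-diagonal part of $B$. As $B$ is $C^1$, these operators preserve $C^1$-smoothness in $t$, and
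\[
\|[V_\om v](\cdot,x)\|_l\le M\int_0^x\|v(\cdot,y)\|_l\,dy,\quad l=0,1.
\]
Hence $\|V_\om^k\|\le M^k/k!$, and $(I-V_\om)^{-1}=\sum_kV_\om^k$ converges on $Z^0$ and on $Z^1$, uniformly in $\om$. In the maximum norms $C_\om$, $J_\om$ and $V_\om$ are admissible, by uniform continuity. Therefore so is $U_\om$. The last claim follows from \eqref{classical}.

(ii) We have $U_\om(p,0)-C_\om p=(I-V_\om)^{-1}V_\om C_\om p$. So it suffices to prove $\|V_\om C_\om p\|_1\le M\|p\|_0$, and by density we may take $p\in(X^1)^n$. The $j$th component of $V_\om C_\om p$ is a sum over $i\ne j$ of integrals
\[
\int_0^x\kappa(t,x,y)\,p_i(\vartheta)\,dy,\qquad\vartheta:=t+\om\al_j(x,y)+\om\al_i(y,0),
\]
with kernels $\kappa$ which are bounded in $C^1$ uniformly in $\om$. The $C^1$-function $\de_y\vartheta=\om(\la_j(y)-\la_i(y))$ has no zeros. Thus $\de_t[p_i(\vartheta)]=\de_y[p_i(\vartheta)]/\de_y\vartheta$, and
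\[
\de_t\int_0^x\kappa\,p_i(\vartheta)\,dy=\left[\frac{\kappa\,p_i(\vartheta)}{\de_y\vartheta}\right]_{y=0}^{y=x}+\int_0^x\left(\de_t\kappa-\de_y\Bigl(\frac\kappa{\de_y\vartheta}\Bigr)\right)p_i(\vartheta)\,dy.
\]
The right-hand side is bounded by $M\|p\|_0$.
\end{proof}

If $D_1v$ exists, then $v=U_1(p,\xi)$ for some $p$ and $\xi$. Approximating these by elements of $(X^1)^n$ and $Z^1$, we deduce from (i) and (H4) that
\begin{equation}\label{green}
\ell(L_1v)=0\quad\text{whenever $D_1v$ exists.}
\end{equation}

\subsection{Invertibility of the weighted shifts}

By (H2), the decoupled system leads at $x=1$ to the operator
\[
[W_\om h](t):=m\cdot[C_\om(he)](t,1)=d_1^\om(t)\,h(t-\om\theta_1)+d_2^\om(t)\,h(t-\om\theta_2).
\]

\begin{lemma}\label{shift}
For $\om$ near $1$, the operator $W_\om$ is invertible on $X^0$ and on $X^1$, with uniformly bounded inverses.
\end{lemma}

\begin{proof}
Call the two summands $A_1$ and $A_2$. By continuity, the inequality in (H2) has the same direction for all $t$. After renumbering, $d_2^1$ is on its larger side. Then $d_2^\om$ has no zeros, and $A_2^{-1}$ is uniformly bounded on both spaces. With $s:=\om(\theta_2-\theta_1)$ we have
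\[
[A_2^{-1}A_1h](t)=\frac{d_1^\om(t+\om\theta_2)}{d_2^\om(t+\om\theta_2)}\,h(t+s),\qquad
[A_1A_2^{-1}h](t)=\frac{d_1^\om(t)}{d_2^\om(t+s)}\,h(t+s).
\]
By (H2), one of these operators has a weight $d$ with $\|d\|_0\le q<1$ and $\|d'\|_0\le M$, uniformly for $\om$ near $1$. The weight of its $k$th power is a product of $k$ shifts of $d$. So this power has norm at most $q^k+kMq^{k-1}$ on both spaces. Now apply the Neumann series to $W_\om=A_2(I+A_2^{-1}A_1)=(I+A_1A_2^{-1})A_2$.
\end{proof}

\subsection{Invertibility of the bordered linearization}

\begin{lemma}\label{border}
For $\om$ near $1$ and all $(y,\sigma)\in Y^0\times\R$, the problem
\begin{equation}\label{bord}
L_\om v+\mu E=y,\qquad\langle v,z\rangle=\sigma
\end{equation}
has exactly one solution $(v,\mu)=R_\om(y,\sigma)\in Z^0\times\R$. The family $R_\om$ is admissible. If $\om=1$, then $\mu=\ell(y)$.
\end{lemma}

\begin{proof}
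The last claim follows from \eqref{green} and $\ell(E)=1$.

Let $y=(\xi,\eta,\zeta)$, and let $P^+$ be a right inverse of $P$. The differential equation and the boundary condition at $x=0$ hold if and only if, for a uniquely determined $h\in X^0$,
\[
v=\bar v+v_{h,\mu},\quad\text{where}\quad\bar v:=U_\om(P^+\eta,\xi),\quad v_{h,\mu}:=U_\om(he,-\mu\Lambda\de_tu^0).
\]
The rest of \eqref{bord} is the following equation in $X^0\times\R$:
\[
\A_\om(h,\mu):=\bigl(m\cdot v_{h,\mu}(\cdot,1),\ \langle v_{h,\mu},z\rangle\bigr)=\bigl(\zeta-m\cdot\bar v(\cdot,1),\ \sigma-\langle\bar v,z\rangle\bigr).
\]
Both sides are given by admissible families. So we have to show that $\A_\om^{-1}$ exists and is uniformly bounded.

Write $\A_\om=\WW_\om+\KK_\om$ with $\WW_\om(h,\mu):=(W_\om h,\mu)$. By Lemma~\ref{shift}, $\WW_\om^{-1}$ is admissible. The first component of $\KK_\om(h,\mu)$ is
\[
m\cdot[U_\om(he,0)-C_\om(he)](\cdot,1)-\mu\,m\cdot[U_\om(0,\Lambda\de_tu^0)](\cdot,1).
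\]
On the unit ball the first term is bounded in $X^1$, by Lemma~\ref{cauchy}\,(ii). The second term is a continuous function of $(\mu,\om)$ alone. The other component of $\KK_\om(h,\mu)$ is a bounded number. By the Arzel\`a--Ascoli theorem, all $\KK_\om$ therefore map the unit ball into one compact set. In view of the Fredholm alternative, it remains to bound $\A_\om$ from below, uniformly for $\om$ near $1$.

If this is impossible, there are $\om_k\to1$ and unit vectors $(h_k,\mu_k)$ with $\A_{\om_k}(h_k,\mu_k)\to0$. Along a subsequence $\KK_{\om_k}(h_k,\mu_k)$ converges, and hence so does
\[
(h_k,\mu_k)=\WW_{\om_k}^{-1}(\A_{\om_k}-\KK_{\om_k})(h_k,\mu_k).
\]
The limit $(h,\mu)$ is a unit vector with $\A_1(h,\mu)=0$. Thus $v=v_{h,\mu}$ solves \eqref{bord} with $\om=1$, $y=0$ and $\sigma=0$, and so $\mu=\ell(0)=0$. Then $W_1h\in X^1$ by Lemma~\ref{cauchy}\,(ii), $h\in X^1$ by Lemma~\ref{shift}, and $v$ is $C^1$ by Lemma~\ref{cauchy}\,(i). Now (H3) and $\langle v,z\rangle=0$ give $v=0$. Hence $h=0$, a contradiction.
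\end{proof}

We denote the first component of $R_\om(y,0)$ by $G_\om y$, so that $R_1(y,0)=(G_1y,\ell(y))$.

\subsection{Ansatz, a priori estimate and regularity}

We look for solutions of the form
\begin{equation}\label{ansatz}
u=S_\vp(u^0+v),\qquad\langle v,z\rangle=0.
\end{equation}

\begin{lemma}\label{phase}
For every $\rho>0$ there is $\delta>0$ such that, for all $\psi\in\R$, any $u\in Z^0$ with $\|u-S_\psi u^0\|_0<\delta$ has the form \eqref{ansatz} with $|\vp-\psi|+\|v\|_0<\rho$.
\end{lemma}

\begin{proof}
We may take $\psi=0$. The function $\vp\mapsto\langle S_{-\vp}u^0-u^0,z\rangle$ vanishes at $0$ with derivative $-1$. So it has opposite signs at $\pm s$ for small $s>0$. If $\delta$ is small, depending on $s$, the same is true of $\vp\mapsto\langle S_{-\vp}u-u^0,z\rangle$. This function then has a zero $\vp\in(-s,s)$, and $v:=S_{-\vp}u-u^0$ satisfies $\|v\|_0\le\delta+s\|\de_tu^0\|_0$.
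\end{proof}

Let $Q(v):=(N(x,u^0+v)-N(x,u^0)-Bv,\,0,\,0)$. By (H1), $Q:Z^0\to Y^0$ is $C^1$, and
\begin{equation}\label{quad}
\|Q(v)\|_0\le M\|v\|_0^2,\quad\|Q'(v)\|\le M\|v\|_0\quad\text{for }\|v\|_0\le1.
\end{equation}
The map $\NN_\om$ commutes with time shifts, and $\NN_\om(u^0+v)=L_\om v+(\om-1)E+Q(v)$. By Lemma~\ref{border}, the equations \eqref{abs} and \eqref{ansatz} for a continuous function $u$ therefore amount to
\begin{equation}\label{fix}
(v,\ \om-1)=R_\om\bigl(\ve S_{-\vp}F_\om-Q(v),\ 0\bigr).
\end{equation}

\begin{lemma}\label{apriori}
There is $\rho>0$ such that every solution to \eqref{fix} with $\|v\|_0<\rho$ satisfies $\|v\|_0+|\om-1|\le M|\ve|$, and $v$ is $C^1$.
\end{lemma}

\begin{proof}
By \eqref{fix} and \eqref{quad}, $\|v\|_0+|\om-1|\le M(|\ve|+\rho\|v\|_0)$. This gives the estimate if $M\rho\le1/2$.

Put $\tilde u:=u^0+v$ and $\Delta_s:=(S_s\tilde u-\tilde u)/s$. From $\NN_\om(S_s\tilde u)=\ve S_{s-\vp}F_\om$ we get
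\[
L_\om\Delta_s+(H_s\Delta_s,0,0)=\ve S_{-\vp}\frac{S_sF_\om-F_\om}s,\qquad
\langle\Delta_s,z\rangle=\Bigl\langle\tilde u,\frac{S_{-s}z-z}s\Bigr\rangle,
\]
where $H_s:=\int_0^1\de_uN(x,\tilde u+r(S_s\tilde u-\tilde u))\,dr-B$. As $s\to0$ both right-hand sides converge, since $F_\om\in Y^1$ and $z\in Z^1$. By Lemma~\ref{border}, $\Delta_s+G_\om(H_s\Delta_s,0,0)$ converges in $Z^0$.

Moreover, $H_s\to H_0$ uniformly, and $\|H_0\|_0\le M\rho$. For small $\rho$ the operators $\Delta\mapsto\Delta+G_\om(H_s\Delta,0,0)$ thus converge in norm to an invertible operator. Hence $\Delta_s$ converges uniformly. This means that $\tilde u\in Z^1$, and \eqref{classical} applies.
\end{proof}

\subsection{Proofs of Theorems \ref{sys1} and \ref{sys2}}\label{final}

{\bf Construction of the solutions.}
Put $T=1+\ve\tau$ and $v=\ve w$, so that $\om=1/(1+\ve\tau)$ and $\om-1=-\ve\tau\om$. For $\ve\ne0$, equation \eqref{fix} becomes
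\begin{equation}\label{scaled}
\F(\ve,\tau;w,\vp):=(w,\,-\tau\om)-R_\om\bigl(S_{-\vp}F_\om-\ve^{-1}Q(\ve w),\ 0\bigr)=0.
\end{equation}
By \eqref{quad}, $\F$ extends continuously to $\ve=0$, and (H4) gives
\[
\F(0,\tau;w,\vp)=\bigl(w-G_1S_{-\vp}F_1,\ \Phi(\vp)-\tau\bigr).
\]
So $\F$ vanishes at $(0,\tau_0;w_0,\vp_0)$, where $w_0:=G_1S_{-\vp_0}F_1$. Its derivative with respect to $(w,\vp)\in Z^0\times\R$ is
\[
(\dot w,\dot\vp)\mapsto(\dot w,0)+R_\om\bigl(Q'(\ve w)\dot w,0\bigr)+\dot\vp\,R_\om\bigl(S_{-\vp}\de_tF_\om,0\bigr).
\]
The middle term has operator norm $O(\ve)$. The last term is $\dot\vp$ times a vector which is continuous in $(\om,\vp)$. Hence the derivative is norm continuous at the point $(0,\tau_0;w_0,\vp_0)$. There it equals
\[
(\dot w,\dot\vp)\mapsto\bigl(\dot w+\dot\vp\,G_1S_{-\vp_0}\de_tF_1,\ \Phi'(\vp_0)\dot\vp\bigr),
\]
which is an isomorphism.

For $|\ve|<\ve_0$ and $|\tau-\tau_0|<\ve_0$, Theorem~\ref{ift} now gives a solution $(w_{\ve,\tau},\vp_{\ve,\tau})$ to \eqref{scaled}. It is bounded and continuous in $(\ve,\tau)$, and it is the only solution in a fixed ball around $(w_0,\vp_0)$. Define
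\[
u_{\ve,1+\ve\tau}:=S_{\vp_{\ve,\tau}}(u^0+\ve w_{\ve,\tau}),\qquad\vp_\tau:=\vp_{0,\tau}.
\]
For small $\ve_0$, Lemma~\ref{apriori} shows that $u_{\ve,T}$ is a classical solution. Assertions (ii)--(iv) of Theorem~\ref{sys1} follow from this formula and from $\F(0,\tau;w_{0,\tau},\vp_\tau)=0$.

\medskip\noindent
{\bf The converse.}
Take a sequence as in Theorem~\ref{sys2}, and put $\tau_k:=(T_k-1)/\ve_k$. By Lemma~\ref{phase}, for large $k$ we can write $u_k=S_{\psi_k}(u^0+\ve_kw_k)$ with $\langle w_k,z\rangle=0$, $\psi_k-\vp_k\to0$ and $\ve_kw_k\to0$. Then $\F(\ve_k,\tau_k;w_k,\psi_k)=0$. By Lemma~\ref{apriori}, $w_k$ and $\tau_k$ are bounded, so $\ve_k^{-1}Q(\ve_kw_k)\to0$. The map $(\om,\vp)\mapsto R_\om(S_{-\vp}F_\om,0)$ is continuous and periodic in $\vp$, hence uniformly continuous. Therefore \eqref{scaled} yields
\[
w_k-G_1S_{-\vp_k}F_1\to0,\qquad\Phi(\vp_k)-\tau_k\to0.
\]
If $\vp_k\to\vp_0$ and $\Phi'(\vp_0)\ne0$, it follows that $(\tau_k,w_k,\psi_k)\to(\tau_0,w_0,\vp_0)$. The uniqueness for \eqref{scaled} then gives $u_k=u_{\ve_k,T_k}$ for large $k$. This proves Theorem~\ref{sys2}.

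\medskip\noindent
{\bf Local uniqueness.}
There is $\delta\in(0,\ve_0)$ such that every solution with $(\ve,T)\in K(\delta,\tau_0)$ and $\|u-S_{\vp_0}u^0\|_\infty<\delta$ equals $u_{\ve,T}$. Otherwise we would obtain a sequence contradicting the previous step, with $\vp_k=\vp_0$. Finally, decrease $\ve_0$ so that $\ve_0\le\delta$ and $\|u_{\ve,T}-S_{\vp_0}u^0\|_\infty<\delta$ on $K(\ve_0,\tau_0)$. This proves assertion (i) of Theorem~\ref{sys1}.\qed

\section{Proofs for second-order equations}\label{second}

Section~\ref{first} proves Theorems \ref{sys1} and \ref{sys2} for every problem \eqref{abs} which satisfies (H1)--(H4). We bring \eqref{eq} into this form.

\subsection{Transformation into a local first-order system}

If $u$ solves \eqref{eq}, then $u$, $p:=\om\de_tu$ and $q:=\de_xu$ form a $C^1$-solution to
\begin{equation}\label{upq}
\left.\begin{array}{l}
\om\de_tp-a^2\de_xq+b(x,u,p,q)=\ve f,\quad\de_xp-\om\de_tq=0,\quad\de_xu-q=0,\\[1mm]
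u(\cdot,0)=\ve g_1,\quad p(\cdot,0)=\ve\om g_1',\quad(q+\gamma u)(\cdot,1)=\ve g_2.
\end{array}\right\}
\end{equation}
Conversely, a $C^1$-solution to \eqref{upq} satisfies $u=\ve g_1+\int_0^xq\,dy$, and so $\om\de_tu=\ve\om g_1'+\int_0^x\de_xp\,dy=p$. Hence $u$ is $C^2$ and solves \eqref{eq}. The same argument applies to the linearized homogeneous problems.

Replace the first two equations by the second one minus, respectively plus, $1/a$ times the first one. In the unknown $\mathbf u:=(p+aq,\ p-aq,\ u)$ the result is \eqref{abs} with $n=3$ and
\begin{gather*}
\Lambda={\rm diag}(-1/a,\ 1/a,\ 0),\qquad N=(-a'q-b/a,\ a'q+b/a,\ -q),\\
P\mathbf u=(u,p),\qquad e=(1,-1,0),\qquad m=\Bigl(\frac1{2a(1)},\,-\frac1{2a(1)},\,\gamma\Bigr),\\
F_\om=\bigl((-f/a,f/a,0),\ (g_1,\om g_1'),\ g_2\bigr).
\end{gather*}
So (B1) gives (H1), and (B3) gives (H3). Further, $B_{11}=-\beta_1/a$, $B_{22}=\beta_2/a$, $m_1e_1=m_2e_2\ne0$ and $m_3e_3=0$. The two integrals in (B2) are therefore $\log|d_1^1(t)/d_2^1(t)|$ and $\log|d_1^1(t+\theta_1)/d_2^1(t+\theta_2)|$, which gives (H2).

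\subsection{Proof of Theorem \ref{eq1}}

To verify (H4), put
\[
\psi:=\int_x^1(\de_tu^*-b_3u^*)\,dy,\qquad\chi:=-\gamma a(1)^2u^*(\cdot,1)-\int_x^1b_2u^*\,dy.
\]
These $C^1$-functions satisfy
\begin{equation}\label{adj}
\de_x\psi=b_3u^*-\de_tu^*,\qquad\de_x\chi=b_2u^*,\qquad\chi-\de_t\psi=\de_x(a^2u^*)+b_4u^*.
\end{equation}
The last identity is the equation in (B4), integrated from $x$ to $1$. We describe elements of $Y^0$ by the corresponding right-hand sides $\xi_1,\xi_2,\xi_3$ and boundary data $\eta_1,\eta_2,\eta_3$ in \eqref{upq}, and set
\[
\ell:=\iint(\xi_1u^*+\xi_2\psi+\xi_3\chi)+\int_0^1\bigl(\eta_1\chi(\cdot,0)+\eta_2\psi(\cdot,0)+a(1)^2\eta_3u^*(\cdot,1)\bigr)\,dt.
\]

Suppose the data come from the linearization of \eqref{upq} at $\om=1$, applied to $C^1$-functions $(u,p,q)$. Integration by parts and \eqref{adj} reduce the double integral to $\int_0^1[-a^2qu^*+p\psi+u\chi]_{x=0}^{x=1}\,dt$, which cancels the single integral.

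The element $E$ corresponds to $\xi=(\de_t^2u^0,-\de_t\de_xu^0,0)$ and $\eta=0$. Since $\de_tu^0(\cdot,0)=\psi(\cdot,1)=0$,
\[
\ell(E)=\iint\bigl(\de_t^2u^0\,u^*+\de_tu^0\,\de_x\psi\bigr)=\iint\bigl(2\de_t^2u^0+b_3\de_tu^0\bigr)u^*=1.
\]
The element $F_1$ corresponds to $\xi=(f,0,0)$ and $\eta=(g_1,g_1',g_2)$. Since $(\chi-\de_t\psi)(\cdot,0)=a(0)^2\de_xu^*(\cdot,0)$, we get $\ell(S_{-\vp}F_1)=-\Phi(\vp)$. This proves (H4).

Hence Theorems \ref{sys1} and \ref{sys2} hold for $\mathbf u$. Let $\mathbf u^0$ be the vector corresponding to $u^0$ and $\om=1$. The distances $\|\mathbf u-S_\vp\mathbf u^0\|_\infty$ and $\|u-S_\vp u^0\|_{C^1}$ bound each other up to a constant factor and an error $M|\om-1|$. This error is $O(\ve)$ on $K(\ve_0,\tau_0)$, and it tends to zero in Theorem~\ref{sys2}. After decreasing $\delta$ and then $\ve_0$, we obtain the assertions in the $C^1$-norm.

Finally, let $b$ be affine in $(p,q)$. Then $\|Q(v)\|_0\le M\|v_3\|_0\|v\|_0$ whenever $\|v_3\|_0\le1$. Choose $z=(0,0,z_3)$, and take a sequence of solutions with $\ve_k\to0$, $T_k\to1$ and $\|u_k-S_{\vp_k}u^0\|_\infty\to0$. The proof of Lemma~\ref{phase}, applied to the third component, gives $\mathbf u_k=S_{\psi_k}(\mathbf u^0+v^k)$ with $\langle v^k,z\rangle=0$, $\psi_k-\vp_k\to0$ and $\|v^k_3\|_0\to0$. Now \eqref{fix} yields $\|v^k\|_0\le M|\ve_k|$ for large $k$, so $\|u_k-S_{\vp_k}u^0\|_{C^1}\to0$. Thus the converse theorem holds with $\|\cdot\|_\infty$, and local uniqueness follows from it as in Subsection~\ref{final}.\qed

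\section{Appendix}

The following is the implicit function theorem of Hildebrandt and Graves (see, e.g., \cite[Theorem 4.B]{Zeidler}).

\begin{theorem}\label{ift}
Let $X$ be a Banach space, and let $\F$ map a neighborhood of $(\nu_0,y_0)\in\R^2\times X$ continuously into $X$, with $\F(\nu_0,y_0)=0$. Assume that $\de_y\F$ exists in this neighborhood and is norm continuous at $(\nu_0,y_0)$, and that $A:=\de_y\F(\nu_0,y_0)$ is an isomorphism. Then there is a closed ball around $y_0$ in which $\F(\nu,\cdot)$ has exactly one zero $y(\nu)$, for all $\nu$ near $\nu_0$. The map $\nu\mapsto y(\nu)$ is continuous.
\end{theorem}

\begin{proof}
On a small closed ball around $y_0$, and for $\nu$ near $\nu_0$, the map $y\mapsto y-A^{-1}\F(\nu,y)$ has derivative of norm at most $1/2$. It maps the ball into itself once $\|A^{-1}\F(\nu,y_0)\|$ is less than half the radius. Its unique fixed point satisfies $\|y(\nu')-y(\nu)\|\le2\|A^{-1}\F(\nu',y(\nu))\|$, which tends to zero as $\nu'\to\nu$.
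\end{proof}

\end{document}
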